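# Euclidean Spanners with Tiny Diameter: The Optimal Tradeoff Between Stretch, Hops and Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $d\ge2$ we determine the worst-case number of edges needed by a $(1+\varepsilon)$-spanner of hop-diameter $k$ on $n$ points in $\mathbb R^d$, up to a factor depending only on $d$. For $n\ge\varepsilon^{1-d}$, it is $\Theta(n\alpha_k(n)+n\varepsilon^{1-d})$ when $k\ge3$, and $\Theta(n\varepsilon^{1-d}\log n/\log(1/\varepsilon))$ when $k=2$. The best previous upper bound was $O(n\alpha_k(n)\cdot\varepsilon^{1-d}\log(1/\varepsilon))$. Our spanners are built deterministically in optimal time. For $k\ge3$ we also obtain the optimal size in doubling metrics.

## 1. Introduction

A *$(1+\varepsilon,k)$-spanner* of a finite point set $P$ is a graph on $P$ in which any two points $u,v$ are joined by a path with at most $k$ edges and length at most $(1+\varepsilon)|uv|$. Throughout, hidden constants depend only on the dimension $d$, never on $n$, $k$ or $\varepsilon$. Logarithms are base 2. The functions $\alpha_k$ form the usual inverse-Ackermann hierarchy: $\alpha_2(n)=\lceil\log n\rceil$, $\alpha_3(n)=\lceil\log\log n\rceil$, $\alpha_4(n)=\log^*n$, and so on.

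### Previous results

Improving on Arya et al. [2], Solomon [14] constructed $(1+\varepsilon,k)$-spanners with $O(n\alpha_k(n))$ edges in $O(n\log n)$ time, for fixed $\varepsilon$. His construction shortcuts every tree of a tree cover, so its size is multiplied by the number of trees, which is $O(\varepsilon^{-d}\log(1/\varepsilon))$. The tree covers of Chang et al. [5] reduce the size to
$$O\big(n\alpha_k(n)\cdot\varepsilon^{1-d}\log(1/\varepsilon)\big).\tag{1}$$
To our knowledge this is the best previous bound for $k$ hops.

The net-tree approach of Chan and Gupta [4] gives an additive bound, $O(n\alpha_k(n))+n\varepsilon^{-O(d)}$. However, it uses $2k+1$ hops even with optimal tree shortcuts.

Two lower bounds are known:

* Le, Milenković and Solomon [10, 11] proved that $\Omega(n\alpha_k(n))$ edges are needed, uniformly in $k\ge2$, even for constant stretch and points on a line.
* Le and Solomon [12] proved that $\Omega(n\varepsilon^{1-d})$ edges are needed, even with no restriction on hops.

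Thus Solomon's theorem is optimal for constant $\varepsilon$. In general, the upper bound (1) exceeds the product of $n$, $\alpha_k(n)$ and $\varepsilon^{1-d}$, while the lower bounds give only $n(\alpha_k(n)+\varepsilon^{1-d})$.

### New results

**Theorem 1.** Fix $d\ge2$. For $0<\varepsilon\le1/2$, $n\ge\varepsilon^{1-d}$ and $k\ge2$, put
$$F_k(n,\varepsilon)=\begin{cases}n\,\varepsilon^{1-d}\,\dfrac{\log n}{\log(1/\varepsilon)},&k=2,\\[2mm] n\,\alpha_k(n)+n\,\varepsilon^{1-d},&k\ge3.\end{cases}$$

1. Every set of $n$ points in $\mathbb R^d$ has a $(1+\varepsilon,k)$-spanner with $O(F_k)$ edges, computable deterministically in $O(n\log n+F_k)$ time.
2. For some set of $n$ points in $\mathbb R^d$, every $(1+\varepsilon,k)$-spanner has $\Omega(F_k)$ edges.

The upper bounds are new for all $k$. For $k\ge3$ they replace the product in (1) by a sum and remove the logarithm. For $k=2$ they gain a factor $\log^2(1/\varepsilon)$. The lower bound is new for $k=2$; for $k\ge3$ it is the combination of [11] and [12].

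The algorithm uses only arithmetic, square roots and comparisons on real numbers. Its running time is optimal in the algebraic computation-tree model, by the output size and the $\Omega(n\log n)$ bound of [6]. The assumption $n\ge\varepsilon^{1-d}$ loses nothing, since at equality $\Omega(n^2)$ edges are already necessary.

In particular, the size $O(n\varepsilon^{1-d})$, which is optimal without any hop restriction, is attained

* with two hops whenever $n\le\varepsilon^{-O(1)}$;
* with three hops whenever $\varepsilon^{1-d}\ge\log\log n$;
* with $2\alpha(n)+2$ hops always, where $\alpha$ is the inverse Ackermann function.

**Theorem 2.** Fix an integer $d\ge1$. For $k\ge3$ and $0<\varepsilon\le1/2$, every $n$-point metric of doubling dimension at most $d$ has a $(1+\varepsilon,k)$-spanner with $O(n\alpha_k(n)+n\varepsilon^{-d})$ edges.

Tree covers previously gave $O(n\alpha_k(n)\varepsilon^{-d}\log(1/\varepsilon))$ edges; see [9]. For $d\ge2$ and $n\ge\varepsilon^{-d}$, Theorem 2 is tight by [11] and the $\Omega(n\varepsilon^{-d})$ bound of La et al. [9].

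### Ideas and credit

The main geometric step (Section 3) serves $\Theta(\log(1/\varepsilon))$ consecutive distance scales with two hops and only $O(\varepsilon^{1-d})$ edges per point. We use tubes, like the strips of [5], but of relative width about $\varepsilon^{2/3}$ rather than $\varepsilon$. A point needs the finer resolution $\varepsilon$ only when it faces a long empty stretch of its tube. As in the Yao graph [15], a near point shields farther points in the same direction, so this happens at only $O(1)$ of the scales.

For $k\ge3$ we use the recursive tree decomposition of [1, 3, 14], but replace each separator node by a net that covers all nearby scales. Each recursion level then costs $O(n)$ edges independently of $\varepsilon$, and no hop is lost. The recursion stops at size $\varepsilon^{-O(1)}$, where the two-hop construction is optimal.

## 2. Tools

### 2.1 Cited facts

Let $A_0(x)=2x$ and $B_0(x)=x^2$. For $j\ge1$, let $A_j(0)=1$, $B_j(0)=2$, $A_j(x)=A_{j-1}(A_j(x-1))$ and $B_j(x)=B_{j-1}(B_j(x-1))$. Define
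$$\alpha_{2j}(x)=\min\{i\ge0:A_j(i)\ge x\},\qquad \alpha_{2j+1}(x)=\min\{i\ge0:B_j(i)\ge x\},$$
and $\alpha(x)=\min\{i\ge0:A_i(i)\ge x\}$. We use the following standard properties [13; 14, §2].

* **(A1)** Each $\alpha_j$ is nondecreasing, $\alpha_{j+2}\le\alpha_j$, $\alpha_1(x)=\lceil\sqrt x\rceil$ and $\alpha_2(x)=\lceil\log x\rceil$. For $j\ge1$ and $x\ge3$ we have $1\le\alpha_j(x)\le2\sqrt x$.
* **(A2)** For $j\ge2$ and $x\ge3$, we have $\alpha_{j-2}(x)<x$ and $\alpha_j(x)=1+\alpha_j(\alpha_{j-2}(x))$.
* **(A3)** $\alpha_{2\alpha(n)+2}(n)\le4$.

**Fact A** (Dumbbell Theorem with stretch 2 [2; 13, Theorem 11.9.1]). For a set $P$ of $n$ points in $\mathbb R^d$, one can build in $O(n\log n)$ time $O(1)$ rooted trees of size $O(n)$, each with leaf set $P$, with the following property. Represent each internal node by an arbitrary leaf below it. Then for all $u,v\in P$, in some tree the walk through the representatives along the $u$–$v$ path has length at most $2|uv|$.

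**Fact B** ([14], with the dependence on the stretch from [2, 13]). There is an integer $\kappa=\kappa(d)\ge1$ with the following property. For $j\ge2$ and $0<\eta\le1/2$, any $m$ points in $\mathbb R^d$ have a $(1+\eta,j)$-spanner with $O(\eta^{-\kappa}m(1+\alpha_j(m)))$ edges, computable in $O(\eta^{-\kappa}m\log(2m))$ time.

### 2.2 Hierarchies

A *hierarchy* on a set $X$ is a rooted tree with leaf set $X$ in which every internal node has at least two children. We identify a node with the set of points below it and call it a *cluster*. Every cluster $Q$ has a *scale* $r(Q)\ge\operatorname{diam}Q$. Leaves have scale $0$, and the scale of a child is at most half that of its parent.

Write $u\wedge v$ for the lowest common ancestor of $u$ and $v$. Put $\gamma=8d$. A pair $u\ne v$ is *good* if $r(u\wedge v)\le\gamma|uv|$.

**Lemma 3.** In $O(n\log n)$ time one can build $O(1)$ hierarchies on $P$ such that every pair is good in one of them.

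*Proof.* Take the trees of Fact A and fix $u,v$. For the analysis, represent $u\wedge v$ in each tree by its point farthest from $u$. In some tree this point is within $2|uv|$ of $u$, so there $\operatorname{diam}(u\wedge v)\le4|uv|$.

In each tree, suppress nodes with one child. Let $r(Q)$ be the sum of the side lengths of the bounding box of $Q$, so that $\operatorname{diam}Q\le r(Q)\le d\operatorname{diam}Q$. Keep the root. Proceeding downwards, keep a node if its $r$-value is at most half that of its nearest kept ancestor, and otherwise contract it into that ancestor.

All leaves are kept, and the result is a hierarchy. Each value $r(u\wedge v)$ has at most doubled, so in the tree found above it is at most $8d|uv|$. These steps take linear time. ∎

It therefore suffices to serve the good pairs of a single hierarchy.

The *restriction* of a hierarchy to $Y\subseteq X$ keeps the leaves in $Y$ and their pairwise lowest common ancestors, with unchanged scales. It is a hierarchy on $Y$, and good pairs within $Y$ remain good.

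### 2.3 Parameters

Let $\beta=1/(8\gamma)$. Let $s$ be the smallest power of two with $s\ge1/\beta$ and $10d\gamma s^{-6}\le\varepsilon$. Put
$$t=s^{-2},\qquad\delta=s^{-4},\qquad\eta=s^{-6},\qquad\lambda=\log(1/\eta).$$
Then $\eta=\Theta(\varepsilon)$, $\lambda=\Theta(\log(1/\varepsilon))$, $\delta^2/t=\eta$ and $t/\beta\le1/s$.

Call a $u$–$v$ walk *short* if its length is at most $|uv|+10d\,\eta\,r(u\wedge v)$. For a good pair, a short walk has length at most $(1+\varepsilon)|uv|$. Our walks may repeat points; removing repetitions increases neither length nor hops. Loops and duplicate edges are removed from the output by radix sort.

### 2.4 Cutting a hierarchy

The next lemma is the decomposition of [14]. We include its short proof.

**Lemma 4.** Given a hierarchy on $N$ points and $\ell\ge1$, there is a set of at most $N/\ell$ internal nodes, called *cut nodes*, with the following properties.

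1. After the cut nodes are deleted, each component contains at most $\ell$ points. Call the point sets of the components *groups*.
2. Call $(u,C)$ a *link* if the cut node $C$ is adjacent to the component of the point $u$. There are at most $2N$ links.

The cut nodes, the links and the restrictions to all groups can be computed in $O(N)$ time.

*Proof.* Process the nodes bottom-up. Cut a node if more than $\ell$ points below it are not yet below a cut node. This gives property 1 and at most $N/\ell$ cut nodes.

Each point is linked to at most one cut node above its component. Each cut node is adjacent to at most one component above it, and that component has at most $\ell$ points. So there are at most $N+\ell\cdot N/\ell$ links. A constant number of tree traversals computes everything. ∎

For every cut node $C$, fix a point $p(C)\in C$ and define its *window*
$$W(C)=\{Q:\ Q\text{ is a cluster},\ Q\supseteq C,\ \eta\,r(Q)<r(C)\}.$$
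Scales at least double from child to parent, so $|W(C)|\le\lambda$.

If $u,v$ lie in different groups, let $C_u$ and $C_v$ be the first and last cut nodes on the tree path from $u$ to $v$. Then $(u,C_u)$ and $(v,C_v)$ are links.

**Observation 5.** Let $Q=u\wedge v$ and $C\in\{C_u,C_v\}$. Then $C$ contains $u$ or $v$. If $Q\notin W(C)$, then $\operatorname{diam}C\le\eta r(Q)$ and the walk $u,p(C),v$ is short.

*Proof.* Every node on the tree path is contained in $Q$ and contains $u$ or $v$. If $Q\notin W(C)$, then $r(C)\le\eta r(Q)$, so the walk has length at most $|uv|+2\eta r(Q)$. ∎

## 3. Serving a whole window with two hops

Fix a set $U$ of $O(\delta^{1-d})$ unit vectors such that every unit vector is within distance $\delta$ of one of them. For example, normalize a grid on the boundary of $[-1,1]^d$. For each $\theta\in U$, fix orthonormal coordinates $(x,y)\in\mathbb R\times\mathbb R^{d-1}$ with $x(p)=\langle p,\theta\rangle$. The same coordinates are used for all clusters.

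Let $Q$ be an internal cluster of scale $r$, fix $o\in Q$, and let $\theta\in U$.

* Partition $\mathbb R^{d-1}$ into half-open cubical *cells* of side $\delta r$, using a grid anchored at $y(o)$. Divide each cell into $(\delta/\eta)^{d-1}$ *subcells* of side $\eta r$.
* For a cell $K$, let $3K$ be the union of $K$ and its $3^{d-1}-1$ neighbours. The *tube* of $K$ is $\{p\in Q:y(p)\in3K\}$.
* A *wall* is a number $z\in x(o)+\beta r\mathbb Z$ with $|z-x(o)|\le r$. There are $O(1)$ walls.

For each cell $K$ and wall $z$, split the tube of $K$ into the set $L$ of points with $x\le z$ and the set $R$ of points with $x>z$. Ignore $(K,z)$ if either set is empty. Otherwise make the following definitions, breaking ties arbitrarily.

* The *gate* $g$ is the point of $R$ with smallest $x$.
* For each subcell $\sigma$ meeting $y(L)$, the *hub* $h_\sigma$ is the point of $L$ with largest $x$ among those with $y\in\sigma$.
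* The *cheap edges* join every point of the tube to $g$, and every point of $L$ to the hub of its own subcell.
* A point $v\in R$ is *exposed* if
$$y(v)\in K\qquad\text{and}\qquad z+\beta r\le x(v)<x(g)+tr.$$
Its *expensive edges* join it to all hubs $h_\sigma$ of $(K,z)$. There are at most $(3\delta/\eta)^{d-1}$ of them.

Let $\mathrm{Cheap}(Q)$ be the list of cheap edges over all $\theta,K,z$. Let $\mathrm{Exp}(v,Q)$ be the list of expensive edges of $v$ over all $\theta,K,z$; it is empty if $v\notin Q$. We count both lists with multiplicity. For each $\theta$ a point lies in $3^{d-1}$ tubes, so
$$|\mathrm{Cheap}(Q)|=O(\delta^{1-d}|Q|).$$

**Running time.** For each $\theta$, the subcell of a point is found by binary search in $O(\lambda)$ time. Points are collected into subcells and tubes using balanced search trees with $O(\eta^{1-d})$ keys, again in $O(\lambda)$ time per point. Gates, hubs and exposed points are then found by linear scans. So in $O(\lambda\delta^{1-d}|Q|)$ time we obtain $\mathrm{Cheap}(Q)$, together with pointers from each point to the hub lists for which it is exposed. Afterwards, $\mathrm{Exp}(v,Q)$ can be listed in time $O(1+|\mathrm{Exp}(v,Q)|)$.

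**Lemma 6.** If $u,v$ is a good pair and $Q=u\wedge v$, then $\mathrm{Cheap}(Q)\cup\mathrm{Exp}(v,Q)$ contains a short $u$–$v$ walk with at most two edges.

*Proof.* Let $r=r(Q)$, so that $r/\gamma\le|uv|\le r$. Choose $\theta\in U$ within $\delta$ of $(v-u)/|uv|$. Then
$$|y(v)-y(u)|\le\delta r,\qquad x(v)-x(u)\ge(1-\delta)|uv|\ge4\beta r.$$
So some wall $z$ satisfies $x(u)+\beta r\le z\le x(v)-\beta r$. Let $K$ be the cell containing $y(v)$. For $(K,z)$ we have $u\in L$ and $v\in R$.

The $y$-coordinates of any two points $p,q$ of the tube are at distance at most $3\sqrt d\,\delta r$. Using $\sqrt{a^2+b^2}\le a+b^2/(2a)$ for $a>0$, and $\delta^2/t=\eta$, we get
$$x(q)-x(p)\ge tr\quad\Longrightarrow\quad|pq|\le x(q)-x(p)+5d\eta r.\tag{2}$$

Suppose $v$ is not exposed for $(K,z)$. Then $x(v)-x(g)\ge tr$. Also $x(g)-x(u)\ge\beta r\ge tr$. Both $ug$ and $gv$ are cheap, and (2) gives
$$|ug|+|gv|\le x(v)-x(u)+10d\eta r\le|uv|+10d\eta r.$$

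Suppose $v$ is exposed, and let $h$ be the hub of the subcell of $u$. Then $uh$ is cheap and $hv\in\mathrm{Exp}(v,Q)$. We have $x(u)\le x(h)\le z$. Since $u$ and $h$ share a subcell, $|uh|\le x(h)-x(u)+\sqrt d\,\eta r$. Since $x(v)-x(h)\ge\beta r\ge tr$, inequality (2) applies to $h,v$. Adding the two bounds gives $|uh|+|hv|\le|uv|+10d\eta r$. ∎

A single list $\mathrm{Exp}(v,Q)$ has size $O(\eta^{1-d})$. The same bound holds for an entire window.

**Lemma 7.** For every point $v$ and cut node $C$,
$$\sum_{Q\in W(C)}|\mathrm{Exp}(v,Q)|=O(\eta^{1-d}).$$

*Proof.* Fix $\theta$. Call a cluster *active* if $v$ is exposed in it for direction $\theta$ and some cell and wall. We claim that active clusters $Q'\subsetneq Q$, of scales $r'$ and $r$, cannot satisfy
$$t/\beta\le r'/r\le\beta/2.\tag{3}$$

Suppose they do. Let $v$ be exposed for $(K,z)$ in $Q$, with right side $R$ and gate $g$. Let it be exposed for $(K',z')$ in $Q'$, and take a point $w$ on the left side of $(K',z')$, which is nonempty. Exposure in $Q'$ and $\operatorname{diam}Q'\le r'$ give
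$$tr\le\beta r'\le x(v)-x(w)\le r'<\beta r,$$
$$\|y(v)-y(w)\|_\infty\le2\delta r'\le\delta r.$$
Since $w\in Q$ and $y(v)\in K$, the second line puts $w$ in the tube of $K$. The first line gives $x(w)>x(v)-\beta r\ge z$, so $w\in R$. Hence $x(g)\le x(w)\le x(v)-tr$. This contradicts the exposure of $v$ in $Q$ and proves the claim.

The scales in $W(C)$ lie in the six ranges $[s^jr(C),s^{j+1}r(C))$, for $0\le j\le5$. Two active scales $r'<r$ in the same range have $r'/r>1/s\ge t/\beta$, so the claim forces $r'/r>\beta/2$. Since scales at least double along $W(C)$, each range contains at most $1+\log(2/\beta)$ active clusters.

Thus $W(C)$ contains $O(1)$ active clusters, each contributing $O((\delta/\eta)^{d-1})$ edges for direction $\theta$. Summing over the $O(\delta^{1-d})$ directions proves the lemma. ∎

## 4. The two-hop spanner

**Proposition 8.** Given a hierarchy on $N$ points in $\mathbb R^d$, $d\ge2$, one can build a graph in which every good pair has a short walk with at most two edges. Its size and construction time are
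$$O\big(N\eta^{1-d}(1+\log N/\log s)\big).$$

*Proof.* If $N\le s$, use the complete graph. Otherwise apply Lemma 4 with $\ell=N/s$, obtaining at most $s$ cut nodes. Add:

* **(a)** the edge $u\,p(C)$ for every point $u$ and cut node $C$;
* **(b)** $\mathrm{Cheap}(Q)$ for every cut node $C$ and every $Q\in W(C)$;
* **(c)** $\mathrm{Exp}(v,Q)$ for every link $(v,C)$ and every $Q\in W(C)$.

Then recurse on the restriction to each group.

*Correctness.* Good pairs within a group are served recursively. Let $u,v$ be a good pair in different groups, and let $Q=u\wedge v$. If $Q\notin W(C_v)$, Observation 5 gives a short walk using (a). If $Q\in W(C_v)$, Lemma 6 gives one using (b) and (c), because $(v,C_v)$ is a link.

*Cost.* Step (a), like the base case, costs $O(sN)$. There are at most $s\lambda$ pairs $(C,Q)$ with $Q\in W(C)$. Running the construction of Section 3 for all of them, which includes step (b), costs
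$$O(s\lambda^2\delta^{1-d}N)=O(\eta^{1-d}N).$$
Here we used $\delta^{1-d}=s^{-2(d-1)}\eta^{1-d}\le s^{-2}\eta^{1-d}$ and $\lambda^2=O(s)$. There are at most $2N$ links, so by Lemma 7 step (c) costs $O(N(\lambda+\eta^{1-d}))=O(\eta^{1-d}N)$.

Subproblems at the same depth are disjoint, and there are $O(1+\log N/\log s)$ depths. ∎

Together with Lemma 3, this proves Theorem 1(1) for $k=2$, since $n\ge1/\varepsilon$.

## 5. Three or more hops

Let $k\ge3$. We may assume $k\le2\alpha(n)+4$, since at that value $\alpha_k(n)\le4$ by (A1) and (A3). Using (A2), we tabulate $\alpha_j(x)$ for all $j\le k$ and $x\le n$ in $O(kn)=O(n\log n)$ time. Put
$$\Lambda=\eta^{-(\kappa+d+1)},\qquad N_0=(2\Lambda)^6.$$

### Construction

Consider a hierarchy on $N$ points. If $N\le N_0$, use Proposition 8. This costs $O(N\eta^{1-d})$, because $\log N_0=O(\log s)$.

Otherwise apply Lemma 4 with $\ell=\Lambda\,\alpha_{k-2}(N)$. Call a cluster *critical* if it belongs to the window of some cut node. There are at most $\lambda N/\ell$ critical clusters.

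Assign each point to the lowest critical cluster containing it, if there is one. For each critical $Q$, use a grid to divide the points assigned to $Q$ into $O(\eta^{-d})$ parts of diameter at most $\eta r(Q)$. Choose a representative in each part, and let $\pi(u)$ be the representative of the part of $u$. Scales increase towards the root, so
$$|u\,\pi(u)|\le\eta r(Q)\quad\text{for every critical cluster }Q\ni u.\tag{4}$$

Let $Y$ consist of all representatives and all points $p(C)$. Since $\lambda\le1/\eta$,
$$|Y|=O(\lambda\eta^{-d}N/\ell)=O\big(\eta^\kappa N/\alpha_{k-2}(N)\big).\tag{5}$$
Add:

* **(i)** all edges $u\,\pi(u)$, and the edge $u\,p(C)$ for every link $(u,C)$;
* **(ii)** a $(1+\eta,k-2)$-spanner of $Y$, namely the complete graph if $k=3$ and the spanner of Fact B if $k\ge4$.

Then recurse on the restriction to each group, with the same $k$ and $\eta$.

### Correctness

It suffices to consider a good pair $u,v$ in different groups. Let $Q=u\wedge v$ and $r=r(Q)$. We find $u',v'\in Y$ such that $uu'$ and $vv'$ are edges from (i) and
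$$|uu'|+|u'v'|+|v'v|\le|uv|+4\eta r.\tag{6}$$

If $Q$ is critical, take $u'=\pi(u)$ and $v'=\pi(v)$. Then (4) and the triangle inequality give (6).

Otherwise take $u'=p(C_u)$ and $v'=p(C_v)$. By Observation 5, both $C_u$ and $C_v$ have diameter at most $\eta r$. There are three cases.

* If $u\in C_u$ and $v\in C_v$, then (6) follows as before.
* If $u\notin C_u$, then $C_u$ lies on the descending part of the tree path from $u$ to $v$, and hence so does $C_v$. Both contain $v$, so $u'$ and $v'$ are within $\eta r$ of $v$. The left side of (6) is at most $(|uv|+\eta r)+2\eta r+\eta r$.
* The case $v\notin C_v$ is symmetric.

Now replace $u'v'$ by its path in the spanner of $Y$. The resulting walk has at most $k$ edges, and its length is at most
$$(1+\eta)(|uv|+4\eta r)\le|uv|+9\eta r.$$
So it is short. Each pair is served within a single call, so errors do not accumulate over the recursion.

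### Cost of one call with $N>N_0$

Step (i) adds at most $3N$ edges. If $k=3$, then (5) gives $|Y|=O(\sqrt N)$, so (ii) adds $O(N)$ edges in $O(N)$ time. If $k\ge4$, then by Fact B, (5) and (A1), step (ii) adds
$$O\big(\eta^{-\kappa}|Y|(1+\alpha_{k-2}(N))\big)=O(N)$$
edges in $O(N\log N)$ time.

Finding the critical clusters and assigning points to them takes $O(N)$ time. Forming the parts by binary search and search trees takes $O(\lambda N)$ time, which is $O(N\log N)$ because $N>1/\eta$.

Hence the call adds $O(N)$ edges in $O(N\log N)$ time, with constants independent of $\varepsilon$ and $k$.

### Depth of the recursion

Let $n_0=n$ and $n_{j+1}=\Lambda\alpha_{k-2}(n_j)$. Subproblems at depth $j$ are disjoint and have size at most $n_j$. While $n_j>N_0$, (A1) gives
$$n_{j+1}\le2\Lambda\sqrt{n_j}\le n_j^{2/3}.\tag{7}$$
Let $J$ be the first index with $n_J\le N_0$. If $j+1<J$, then $n_{j+1}^{1/3}\ge\Lambda$, and so
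$$n_{j+2}\le n_{j+1}^{2/3}\le n_{j+1}/\Lambda=\alpha_{k-2}(n_j).$$
By (A2), this implies $\alpha_k(n_{j+2})\le\alpha_k(n_j)-1$. Therefore $J\le2\alpha_k(n)+1$.

The calls with $N>N_0$ thus add $O(nJ)=O(n\alpha_k(n)+n)$ edges in total. By (7), their total time is $O(n\sum_{j<J}\log n_j)=O(n\log n)$. The base cases are disjoint and contribute $O(n\eta^{1-d})$ edges and time.

Applying this to the $O(1)$ hierarchies of Lemma 3 proves Theorem 1(1). ∎

## 6. Lower bounds

We iterate a configuration in which quadratically many edges are forced, in the spirit of [12]. Crossing edges are counted as in the one-dimensional arguments of [1, 10].

**The configuration.** Let
$$G=(4\varepsilon\mathbb Z)^{d-1}\cap\big[0,\tfrac1{2\sqrt d}\big]^{d-1},\qquad Z=G\times\{0,1\},\qquad q=|Z|.$$
Then $q=2(\lfloor1/(8\sqrt d\,\varepsilon)\rfloor+1)^{d-1}$. So $q=\Theta(\varepsilon^{1-d})$ and $2\le q\le\varepsilon^{1-d}\le n$. Also $\operatorname{diam}G\le1/2$, and distinct points of $Z$ are at distance at least $2\varepsilon$.

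Let $a,b\in Z$ lie in different layers, so that $|ab|<3/2$. We claim that every other $c\in Z$ satisfies
$$|ac|+|cb|\ge|ab|+2\varepsilon.\tag{8}$$
By symmetry, assume $c$ is in the layer of $a$. On that layer, the distance to $b$ is the function $w\mapsto\sqrt{1+|w-\bar b|^2}$, where $\bar b\in G$ is the projection of $b$. Its gradient has norm at most $1/2$ on the convex hull of $G$. Hence $|cb|\ge|ab|-|ac|/2$, and (8) follows from $|ac|\ge4\varepsilon$.

**Iteration.** Put $\xi=\varepsilon/100$, and let $P_0$ be a single point. Obtain $P_m$ from $Z$ by replacing each $a\in Z$ with a scaled and translated copy $P^a$ of $P_{m-1}$ that contains $a$ and has diameter at most $\xi$. Then $|P_m|=q^m$. Let $e_m$ be the minimum size of a $(1+\varepsilon,2)$-spanner of $P_m$, and consider such a spanner.

A path of stretch $1+\varepsilon$ between two points of one copy has length at most $3\xi/2$, so it stays inside that copy. Each copy therefore spans at least $e_{m-1}$ edges.

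Now let $a,b$ lie in different layers. Let $u\in P^a$ and $v\in P^b$, and let $w$ lie in a third copy. By (8),
$$|uw|+|wv|\ge|ab|+2\varepsilon-4\xi>|ab|+\tfrac32\varepsilon+3\xi\ge(1+\varepsilon)|uv|.$$
So a $u$–$v$ path of stretch $1+\varepsilon$ stays in $P^a\cup P^b$ and uses an edge between these two copies. If the path has at most two edges, that edge is incident to $u$ or $v$.

If there were fewer than $q^{m-1}$ edges between $P^a$ and $P^b$, we could choose both $u$ and $v$ incident to none of them, a contradiction. There are $q^2/4$ such pairs $\{a,b\}$, so
$$e_m\ge q\,e_{m-1}+q^{m+1}/4,\qquad\text{and hence}\qquad e_m\ge m\,q^{m+1}/4.$$

**Proof of Theorem 1(2).** For $k=2$, let $m=\lfloor\log_qn\rfloor\ge1$. Take $\lfloor n/q^m\rfloor$ copies of $P_m$, and add single points to reach $n$ points in total. Place all these pieces so far apart that paths of stretch $1+\varepsilon$ within a copy cannot leave it. The copies contain at least $n/2$ points, so the number of edges needed is at least
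$$\frac{nqm}{8}=\Omega\Big(n\varepsilon^{1-d}\frac{\log n}{\log(1/\varepsilon)}\Big).$$

For $k\ge3$, use the same arrangement with $m=1$. By (8), all edges between the two layers of each copy are forced, whatever the number of hops. This recovers the bound $\Omega(n\varepsilon^{1-d})$ of [12]. The larger of this and the bound $\Omega(n\alpha_k(n))$ of [11] is $\Omega(F_k)$. ∎

## 7. Doubling metrics: proof of Theorem 2

Apart from running times, Facts A and B hold in metrics of doubling dimension $d$. They are, respectively, the robust tree cover theorem and Theorem 1.2 of Kahalon et al. [8]. Lemma 3 follows as before, using $r(Q)=\operatorname{diam}Q$. Lemma 4 and Observation 5 hold in any metric.

A set of diameter $r$ can still be divided into $O(\eta^{-d})$ parts of diameter at most $\eta r$. So the correctness and size analysis of Section 5 applies unchanged, except for the base case. It remains to serve the good pairs of a hierarchy on a set $X$, with $|X|\le N_0$, using three hops and $O(\eta^{-d}|X|)$ edges.

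**Cross edges.** We use the cross edges of the net-tree spanner [7]. Let $X_i=X$ for all sufficiently small $i\in\mathbb Z$. Thereafter let $X_i$ be a maximal subset of $X_{i-1}$ with pairwise distances at least $2^i$. Each $u\in X$ is within $2^{i+1}$ of some point $u_i\in X_i$. For every $i$, join all distinct $a,b\in X_i$ with $|ab|\le2^{i+3}/\eta$.

To count the distinct edges, take the largest $i$ with $a,b\in X_i$, and charge $ab$ to an endpoint outside $X_{i+1}$. Each point is charged for only one value of $i$. By the packing bound, it is charged $O(\eta^{-d})$ times.

**Access edges.** For an internal cluster $Q$, let $i(Q)$ be the largest $i$ with $2^{i+1}\le\eta r(Q)$. Keep the nets fixed, and recursively apply Lemma 4 with $\ell=N/2$ to each subproblem of size $N\ge2$. In each call add:

* the edge $u\,p(C)$ for every point $u$ and each of the at most two cut nodes $C$;
* the edge $u\,u_{i(Q)}$ for every link $(u,C)$ and every $Q\in W(C)$.

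This adds $O(\lambda|X|\log|X|)$ edges in total. Since $\log|X|=O(\lambda)$ and $\lambda^2=O(\eta^{-d})$, this is $O(\eta^{-d}|X|)$.

**Paths.** Consider the call that separates a good pair $u,v$, and let $Q=u\wedge v$. If $Q$ lies outside $W(C_u)$ or outside $W(C_v)$, Observation 5 gives a short walk with two edges.

Otherwise the edges $uu_i$ and $vv_i$ are present for $i=i(Q)$. Moreover, $|u_iv_i|\le2r(Q)<2^{i+3}/\eta$, so either $u_i=v_i$ or $u_iv_i$ is a cross edge. The walk $u,u_i,v_i,v$ has length at most $|uv|+4\eta r(Q)$, so it is short. ∎
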